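\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\w{{\bm w}}
\newcommand\bv{{\bm v}}
\newcommand\x{{\bm x}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\supp{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A product inverse theorem for random permutations]{A product inverse theorem for random permutations, and its threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the largest atom of $S_\pi=\sum_{i=1}^n w_iv_{\pi(i)}$, where $\pi$ is a uniform permutation. Do, Nguyen, Phan, Tran and Vu proved that if $\rho\ge n^{-C}$, then most products $(w_i-w_j)(v_k-v_l)$ lie in a small generalized arithmetic progression. They asked for the structure of $\w$ and $\bv$ separately.

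We show that most entries of $\w$ and of $\bv$ lie in translates of two progressions $P$ and $Q$, and that the product $|P||Q|$ obeys their optimal size bound. We then go beyond the polynomial range. For $2$-proper convex progressions, with a fixed small proportion of exceptional entries, the bound $|P||Q|=O(\rho^{-1})$ holds for all $\rho\ge\exp(-n^{1/2-o(1)})$. This range is optimal: at $\rho=\exp(-n^{1/2+o(1)})$ the product may have to be nearly $\rho^{-2}$. The bound $O(\rho^{-2})$ then holds down to $\exp(-n^{1-o(1)})$. A key tool is a sum-product inequality for concentration probabilities, valid at every scale with absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse theorems in product spaces}
The inverse Littlewood--Offord problem, introduced by Tao and Vu \cite{TV}, asks which coefficients allow a sum $\sum_i w_i\xi_i$ with independent signs $\xi_i$ to have a large atom. The answer is given in terms of progressions.

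\begin{definition}
A \emph{symmetric generalized arithmetic progression} (GAP) of rank $r$ is a set
\[
P=\{m_1g_1+\dots+m_rg_r: m_i\in\Z,\ |m_i|\le N_i\}\subset\R,
\]
where the $N_i$ are positive integers. Its volume is $\Vol(P)=\prod_i(2N_i+1)$, and it is \emph{proper} if $|P|=\Vol(P)$.
\end{definition}

Nguyen and Vu \cite{NV} proved that an atom of mass $\rho\ge n^{-C}$ forces all but $n'$ of the $w_i$, for $n^\eps\le n'\le n$, into a proper symmetric GAP of bounded rank $r$ and size $O(\rho^{-1}(n')^{-r/2})$. A different approach, through Arak's inequalities and convex progressions, is due to G\"otze and Zaitsev \cite{GZ}.

\medskip
\noindent{\it Notation.} For $A,B\subset\R$, we write $kA$ for the $k$-fold sumset and $A\cdot B=\{ab:a\in A,b\in B\}$. The largest multiplicity of an entry of $\w$ is $m_\w$. Logarithms are natural unless a base is shown, and $[n]=\{1,\dots,n\}$.

\subsection{The space of random permutations}
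Let $n\ge2$, let $\w,\bv\in\R^n$, and let $\pi$ be a uniform permutation of $[n]$. Put
\[
S_\pi=\sum_{i=1}^n w_iv_{\pi(i)},\qquad \rho=\sup_x\P(S_\pi=x).
\]
Forward bounds for this sum can be found in \cite{BBDV,DNPTV,HPZ}. Our starting point is the inverse theorem of Do, Nguyen, Phan, Tran and Vu.

\begin{theorem}[\cite{DNPTV}]\label{thm:old}
Fix $C>0$ and $0<\eps<1$. If $\rho\ge n^{-C}$ and $n^\eps\le n'\le n$, then some proper symmetric GAP of rank $r=O(1)$ and size $O(\rho^{-1}(n')^{-r/2})$ contains $(w_i-w_j)(v_k-v_l)$ for at least $(1-n'/n)n^4$ quadruples.
\end{theorem}

They prove the same for $\sum_i a_{i\pi(i)}$, where $(a_{ij})$ is any real array, with $a_{ik}-a_{jk}-a_{il}+a_{jl}$ in place of the product.

Theorem~\ref{thm:old} has two limitations. First, it describes products of differences rather than the vectors, and the last section of \cite{DNPTV} asks for a description of each vector. Fixing $k,l$ places most of $\w$ in a progression of size $O(\rho^{-1})$, and likewise for $\bv$. This spends all of $\rho^{-1}$ on each vector and gives only $O(\rho^{-2})$ for the product of the two sizes. Second, $\rho$ must be polynomially large. We address both points.

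\section{New results}

Our results may be summarized as follows.
\begin{itemize}
\item In the polynomial range, $\w$ and $\bv$ lie mostly in two progressions whose sizes multiply to the bound of Theorem~\ref{thm:old} (Theorem~\ref{thm:poly}).
\item A product bound of order $\rho^{-1}$ holds until $\log(1/\rho)$ reaches $\sqrt{n'}$, up to logarithmic factors. There the best exponent of $\rho^{-1}$ jumps from $1$ to essentially $2$ (Theorems~\ref{thm:main} and~\ref{thm:sharp}).
\item For every $\rho$, and at every scale, the concentration of $S_\pi$ is bounded by a product of two concentration probabilities, one for each vector (Theorem~\ref{thm:product}).
\end{itemize}

Call a pair of reals $(n_1,n_2)$ \emph{admissible} if $0<n_1\le n-m_\w$ and $0<n_2\le n-m_\bv$. Some such condition is needed, since $\rho$ says nothing about $\w$ when $\bv$ is constant. For an admissible pair we write
\[
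n'=n_1n_2/n.
\]
A set $P$ \emph{covers $\w$ up to $n_1$} if some translate of $P$ contains $w_i$ for all but at most $n_1$ indices $i$.

\subsection{The polynomial range}

\begin{theorem}[Product inverse theorem]\label{thm:poly}
Fix $C>0$ and $0<\eps<1$, and let $n$ be large. Suppose that $\rho\ge n^{-C}$ and that $(n_1,n_2)$ is admissible with $n'\ge n^\eps$. There are proper symmetric GAPs $P,Q,R$, of positive ranks $r_1,r_2,r=O(1)$, such that:
\begin{itemize}
\item[(i)] $P$ covers $\w$ up to $n_1$, and $Q$ covers $\bv$ up to $n_2$;
\item[(ii)] $R$ has size $O(\rho^{-1}(n')^{-r/2})$, contains $P\cdot Q$, and contains $(w_i-w_j)(v_k-v_l)$ for at least $(1-n'/n)n^4$ quadruples;
\item[(iii)] $|P||Q|=O(|R|)$, and also $|P||Q|=O(\rho^{-1}(n')^{-(r_1+r_2)/4})$.
\end{itemize}
The implied constants depend only on $C$ and $\eps$.
\end{theorem}

This contains Theorem~\ref{thm:old}. Given the parameter $n'$ of that theorem, apply (ii) to an admissible pair with $n_1n_2=nn'/4$. If there is no such pair, fewer than $n'n^3$ quadruples give a nonzero product, and $R=\{0\}$ works.

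\begin{example}
For integers $n_1,n_2\le n/4$ with $n'\ge1$, take $\w=(1,\dots,2n_1,0,\dots,0)$ and $\bv=(1,\dots,2n_2,0,\dots,0)$. The integer $S_\pi$ has variance $O(n'n_1^2n_2^2)$, so $\rho^{-1}=O(n_1n_2\sqrt{n'})$. Any sets satisfying (i) have $|P||Q|\ge n_1n_2=\Omega(\rho^{-1}(n')^{-1/2})$. Thus (iii) is sharp, including its dependence on $n_1$ and $n_2$.
\end{example}

\subsection{Beyond the polynomial range}
Here the rank is unbounded, and we use the following standard variant of a GAP.

\begin{definition}
A \emph{convex progression} of rank $r$ is a set $P=\phi(K\cap\Z^r)$, where $K\subset\R^r$ is a symmetric convex body and $\phi:\Z^r\to\R$ is a homomorphism. It is \emph{$2$-proper} if $\phi$ is injective on $2K\cap\Z^r$. Let $\Vol^*(P)$ be the least volume of a symmetric GAP of rank $r$ containing $P$, so that $|P|\le\Vol^*(P)$.
\end{definition}

\begin{theorem}[Inverse theorem for small $\rho$]\label{thm:main}
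Let $n$ exceed an absolute constant. Put $L=\log(3/\rho)$ and $\ell=(\log n)^9$, and let $(n_1,n_2)$ be admissible.
\begin{itemize}
\item[(i)] If $L\le\sqrt{n'}/\ell$, there are $2$-proper convex progressions $P,Q$ of ranks $1\le r_1,r_2\le L$, covering $\w$ up to $n_1$ and $\bv$ up to $n_2$, with
\[
\Vol^*(P)\Vol^*(Q)\le \frac{175}{\rho}\Big(\frac{r_1\ell}{\sqrt{n'}}\Big)^{r_1/2}\Big(\frac{r_2\ell}{\sqrt{n'}}\Big)^{r_2/2}\le\frac{175}{\rho}.
\]
\item[(ii)] If $L\le n'/\ell$, the same holds with the product bound replaced by
\[
\Vol^*(P)\le\frac{35}{\rho}\Big(\frac{r_1\ell}{n'}\Big)^{r_1/2},\qquad
\Vol^*(Q)\le\frac{35}{\rho}\Big(\frac{r_2\ell}{n'}\Big)^{r_2/2}.
\]
\item[(iii)] Let $\rho$ instead be the largest atom of $\sum_i a_{i\pi(i)}$ for a real array, and let $n'$ be any number with $L\ell\le n'\le n$. Some $2$-proper convex progression $R$ of rank $r\le L$, with $\Vol^*(R)\le5\rho^{-1}(r\ell/n')^{r/2}$, contains $a_{ik}-a_{jk}-a_{il}+a_{jl}$ for at least $(1-n'/n)n^4$ quadruples.
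\end{itemize}
\end{theorem}

It is natural to expect the product bound in (i) to hold in the whole range of (ii). This is false.

\begin{theorem}[The threshold is $\sqrt{n'}$]\label{thm:sharp}
Fix $0<\delta<1/100$ and let $n$ be large. Let $0<n_1,n_2\le\delta n/4$ satisfy $n'\ge(\log n)^2$. There are $\w,\bv\in\R^n$ for which $(n_1,n_2)$ is admissible, $L\le2\sqrt{n'}\log n'$, and every $2$-proper convex progression covering $\w$ up to $n_1$, or $\bv$ up to $n_2$, has at least $e^{\sqrt{n'}}\rho^{-1+20\delta}$ elements.
\end{theorem}

For $n'$ of order $n$, the range of (ii) also ends within logarithmic factors of the point where additive structure disappears. Indeed, take $w_i=v_i=\lambda^i$ with $\lambda$ transcendental. The multiset of the numbers $i+\pi(i)$ determines $S_\pi$, so $\rho\ge8^{-n}$. Yet the entries are linearly independent over $\mathbb Q$.

\subsection{A product inequality}
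The letters $M,N$ will denote finite, finitely supported, nonnegative measures on $\R$. Put
\[
\psi_M(\xi)=\int(1-\cos\xi x)\,dM(x),
\]
and let $S_M$ be the compound Poisson variable with characteristic function $e^{-\psi_M}$. For a symmetric probability measure $\mu$, the variable $S_{s\mu}$ is a sum of Poisson$(s)$ independent samples from $\mu$. Define
\[
p_0(M)=\P(S_M=0),\qquad p_\delta(M)=\E e^{-S_M^2/2\delta^2}\quad(\delta>0).
\]
Let $M\cdot N$ be the image of $M\times N$ under $(x,y)\mapsto xy$. From now on $\mu$ and $\nu$ are the laws of $w_i-w_j$ and $v_i-v_j$, for $(i,j)$ uniform in $[n]^2$.

\begin{theorem}[Product inequality]\label{thm:product}
Let $\delta,\eta\ge0$. If $M\{|x|>\delta\}\ge1$ and $N\{|y|>\eta\}\ge1$, then
\begin{equation}\label{eq:product}
p_{\delta\eta}(40\,M\cdot N)\le7\,p_\delta(M)\,p_\eta(N).
\end{equation}
Consequently, if $st\le n/480$, $s\mu\{|x|>\delta\}\ge1$ and $t\nu\{|y|>\eta\}\ge1$, then
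\begin{equation}\label{eq:perm}
\sup_x\P(|S_\pi-x|\le\delta\eta)\le12\,p_\delta(s\mu)\,p_\eta(t\nu).
\end{equation}
For $\delta=\eta=0$, the constant $12$ may be replaced by $7$.
\end{theorem}

\section{An application}

For vectors with distinct entries, $\rho=O(n^{-5/2}\log n)$ was proved in \cite{DNPTV}, and $\rho\le n^{-5/2+o(1)}$ independently in \cite{HPZ}. Theorem~\ref{thm:product} gives the right order, even for small balls.

\begin{corollary}
If $|w_i-w_j|\ge1$ and $|v_i-v_j|\ge1$ for all $i\ne j$, then
\[
\sup_x\P(|S_\pi-x|\le1)=O(n^{-5/2}).
\]
\end{corollary}

\begin{proof}
Kesten's inequality \cite{Kesten} says that if a law gives mass at most $q\le1/2$ to every interval of a given length, then its $j$-fold convolution gives mass $O(q/\sqrt j)$ to every such interval. For $\mu$, $\nu$ and length $1/2$ we may take $q=1/n$. Put $s=t=\sqrt{n/480}$. A Poisson$(s)$ variable is below $s/2$ with probability $e^{-\Omega(s)}$, so $p_{1/2}(s\mu)$ and $p_{1/2}(t\nu)$ are $O(1/(n\sqrt s))$. Now apply \eqref{eq:perm} to four intervals of radius $1/4$.
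\end{proof}

\section{Some lemmas}

\subsection{Characteristic functions}
For $\delta>0$, let $\gamma_\delta$ be the centered Gaussian measure of variance $\delta^{-2}$. Let $\gamma_0$ be the Haar probability measure on the dual of the discrete group $\R$; there, $\cos\xi x$ means the real part of $\xi(x)$. In both cases
\[
p_\delta(M)=\int e^{-\psi_M}\,d\gamma_\delta.
\]
In particular $p_\delta(M)$ decreases when $M$ increases. Also $p_\delta(M)\to p_0(M)$ as $\delta\to0$.

\begin{lemma}\label{lem:roos}
Let $S_\pi=\sum_i a_{i\pi(i)}$, and let $\kappa$ be the law of $y_{ijkl}=a_{ik}-a_{jk}-a_{il}+a_{jl}$ for a uniform quadruple in $[n]^4$. Then, for all $x$ and $\delta\ge0$,
\[
\P(S_\pi=x)\le p_0(n\kappa/12),\qquad \P(|S_\pi-x|\le\delta)\le\sqrt e\,p_\delta(n\kappa/12).
\]
If $a_{ij}=w_iv_j$, then $\kappa=\mu\cdot\nu$.
\end{lemma}

\begin{proof}
As in \cite{DNPTV}, we use the inequality of Roos \cite[Theorem 1.1]{Roos}:
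\[
|\E e^{i\xi S_\pi}|\le\Big(\frac1{n^2(n-1)^2}\sum_{i\ne j,\,k\ne l}\cos^2\frac{\xi y_{ijkl}}2\Big)^{\lfloor n/2\rfloor/2}.
\]
The average is at most $1-\psi_\kappa(\xi)/2$ and the exponent is at least $n/6$. The right side is therefore at most $e^{-n\psi_\kappa(\xi)/12}$. For $\delta>0$, integration against $\gamma_\delta$ gives $\E e^{-(S_\pi-x)^2/2\delta^2}\le p_\delta(n\kappa/12)$. Both bounds follow, the first on letting $\delta\to0$.
\end{proof}

\begin{lemma}[Replacing the steps]\label{lem:jensen}
Given $M$ and $\delta\ge0$, let $\lambda$ be the probability measure $e^{-\psi_M}\gamma_\delta/p_\delta(M)$, and put $h(z)=\int(1-\cos\xi z)\,d\lambda(\xi)$. If $\int h\,dM'\le\int h\,dM$, then $p_\delta(M')\ge p_\delta(M)$.
\end{lemma}

\begin{proof}
By Jensen's inequality,
\[
\frac{p_\delta(M')}{p_\delta(M)}=\int e^{\psi_M-\psi_{M'}}\,d\lambda\ge\exp\Big(\int h\,dM-\int h\,dM'\Big).\qedhere
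\]
\end{proof}

\subsection{Sumsets}

\begin{theorem}[{Nguyen--Vu \cite[Theorem 3.2]{NV}}]\label{thm:NV}
Let $0\in X\subset\R$ be finite, and suppose that $|kX|\le k^\gamma|X|$ for an integer $k\ge2$. Then $X$ lies in a proper symmetric GAP of rank $r=O_\gamma(1)$ and size $O_\gamma(k^{-r}|kX|)$.
\end{theorem}

The next lemma is a real version of the quotient set argument from sum-product theory \cite{BKT,GK}.

\begin{lemma}\label{lem:dilate}
If $A,B\subset\R$ are finite and symmetric, and each has a nonzero element, then $|A||B|\le|5(A\cdot B)|$.
\end{lemma}

\begin{proof}
Let $a=\max A$ and let $b$ be the least positive element of $B-B$. The map $(x,y)\mapsto bx+3ay$ sends $A\times B$ into $5(A\cdot B)$. It is injective, because $|b(x-x')|\le2ab$, while $|3a(y-y')|\ge3ab$ for $y\ne y'$.
\end{proof}

We also need a standard fact of S\'ark\"ozy type; compare \cite[Section 4]{NV}.

\begin{lemma}\label{lem:fill}
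For $0<\alpha\le1$ there are positive integers $q,j$ with the following property. Let $A\ni0$ be a symmetric subset of a symmetric GAP $P$ with generators $g_i$ and dimensions $N_i\ge1/\alpha$. If $|A|\ge\alpha\Vol(P)$, then $qag_i\in jA$ for all $i$ and all integers $|a|\le N_i$.
\end{lemma}

\begin{proof}
Let $I=\{a\in\Z:|a|\le2N_i,\ ag_i\in2A\}$. Averaging over lines in direction $i$ gives $|I|\ge2\alpha N_i$. Hence the symmetric set $I$ has at least $\alpha N_i/2$ positive elements. With $u=\max I$, we get $u\ge\alpha N_i/2$, and the image of $I$ has density at least $\alpha/4$ in $\Z/u\Z$.

This image generates a subgroup of index at most $4/\alpha$. Every element of the subgroup is a sum of at most $12/\alpha$ elements of $I$, since the translates of $I$ by every third point of a shortest path are disjoint. Take $q=\lceil4/\alpha\rceil!$. Then $qa$ is a sum of at most $12/\alpha$ elements of $I$ and of $O_\alpha(1)$ copies of $\pm u$.
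\end{proof}

\section{The product inequality: proof of Theorem \ref{thm:product}}

Inequality \eqref{eq:perm} and the last assertion follow from \eqref{eq:product} and Lemma~\ref{lem:roos}. By taking limits and rescaling, it suffices to prove \eqref{eq:product} for $\delta=\eta=1$. Write $g(z)=e^{-z^2/2}$. Let $U,V$ be independent copies of $S_M,S_N$. As in Lemma~\ref{lem:dilate}, we look for a combination $bU+3aV$ that separates $U$ from $V$.

\medskip
\textit{Choice of the dilations.} Take $\lambda$ and $h$ from Lemma~\ref{lem:jensen}, applied to $40M\cdot N$. Put
\[
h_1(x)=\int h(xy)\,dN(y),\quad h_2(y)=\int h(xy)\,dM(x),\quad m=\int h_1\,dM=\int h_2\,dN.
\]
The sets $A=\{h_1\le4m\}$ and $B=\{h_2\le4m\}$ are closed and symmetric. By the hypothesis on $M$ and $N$, both meet $[1,\infty)$. Let $b=\min(B\cap[1,\infty))$.

For $a\in A$, the variable $W=bU+3aV$ has the law of $S_{M'}$, where $M'$ is the sum of the corresponding dilates of $M$ and $N$. Since $h(3z)\le9h(z)$, we have $\int h\,dM'=h_2(b)+h_1(3a)\le40m$. Lemma~\ref{lem:jensen} gives
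\begin{equation}\label{eq:W}
p_1(40M\cdot N)\le\E g(W).
\end{equation}
Since $b\ge1$ and the characteristic function of $U$ is nonnegative, we also have
\begin{equation}\label{eq:shift}
\sup_c\E g(bU+c)\le\E g(bU)\le p_1(M).
\end{equation}
If $A$ is unbounded, let $a\to\infty$ in \eqref{eq:W}. The limit is $\P(V=0)\E g(bU)\le p_1(N)p_1(M)$, and we are done. Otherwise fix $a=\max A\ge1$.

\medskip
\textit{Tilting.} Let $\widetilde\P$ have density $g(W)/\E g(W)$ with respect to $\P$. We claim that for all $\theta$,
\begin{equation}\label{eq:tilt}
\widetilde\E(1-\cos\theta U)\le\psi_M(\theta),\qquad
\widetilde\E(1-\cos\theta V)\le\psi_N(\theta),\qquad
\widetilde\E W^2\le1.
\end{equation}
These are analogs of Banaszczyk's moment bound for discrete Gaussians \cite{Ban}. From $1-\cos u\cos v\le(1-\cos u)+(1-\cos v)$ we get
\[
\psi_M(\zeta+\theta)+\psi_M(\zeta-\theta)\le2\psi_M(\zeta)+2\psi_M(\theta).
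\]
The arithmetic-geometric mean inequality then yields
\begin{align*}
\E[g(W)\cos\theta U]&=\int\frac{e^{-\psi_M(b\xi+\theta)}+e^{-\psi_M(b\xi-\theta)}}2\,e^{-\psi_N(3a\xi)}\,d\gamma_1(\xi)\\
&\ge e^{-\psi_M(\theta)}\E g(W).
\end{align*}
This proves the first bound in \eqref{eq:tilt}, and the second is proved in the same way. For the third, $z^2g=g+g''$ gives
\[
\E W^2g(W)=\int(1-\xi^2)e^{-\psi_{M'}(\xi)}\,d\gamma_1(\xi)\le\E g(W).
\]

\medskip
\textit{Separation.} Put $\theta=\xi y$ in the first bound and integrate against $d\lambda(\xi)\,dN(y)$. This gives $\widetilde\E h_1(U)\le m$. Similarly $\widetilde\E h_2(V)\le m$. By Markov's inequality, with $\widetilde\P$-probability at least $1/4$ we have $U\in A$, $V\in B$ and $|W|<2$. On this event $3a|V|<ab+2\le3ab$. So $|V|<b$, and the choice of $b$ forces $|V|<1$. By independence and \eqref{eq:shift},
\[
\E g(W)\le4\,\E[g(W)\mathbf 1_{|V|<1}]\le4p_1(M)\P(|V|<1)\le4\sqrt e\,p_1(M)p_1(N).
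\]
Together with \eqref{eq:W}, this proves the theorem.\qed

\section{The polynomial range: proof of Theorem \ref{thm:poly}}

We will use two observations, here and in the next section. Admissibility gives
\begin{equation}\label{eq:adm}
\mu(\R\setminus\{0\})\ge n_1/n,\qquad\nu(\R\setminus\{0\})\ge n_2/n.
\end{equation}
Also, if $\mu(\R\setminus P)\le n_1/n$, then averaging over the translates $w_j+P$ shows that $P$ covers $\w$ up to $n_1$. The same holds for $\nu$ and $\bv$.

\medskip
\textit{Level sets.} The first step is the argument of Hal\'asz \cite{Hal}, as used in \cite{DNPTV,NV}. Let $\psi=\psi_{n\mu\cdot\nu/12}$. By Lemma~\ref{lem:roos}, $\rho\le\sum_{m\ge1}e^{1-m}\gamma_0\{\psi\le m\}$. Since $\sum_{m\ge1}e^{1-m/2}<5$, some set $B=\{\psi\le m\}$ has $\gamma_0(B)\ge\rho e^{m/2}/5$. In particular $1\le m=O(\log n)$. Define
\[
\|z\|^2=\frac1{\gamma_0(B)}\int_B(1-\cos\xi z)\,d\gamma_0(\xi).
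\]
This function is even, and $\|z+z'\|\le\|z\|+\|z'\|$ because $2(1-\cos\xi z)=|1-\xi(z)|^2$. The definition of $B$ and Bessel's inequality for $\mathbf 1_B$ give
\begin{equation}\label{eq:level}
\iint\|xy\|^2\,d\mu\,d\nu\le\frac{12m}n,\qquad
\#\{z:\|z\|^2\le\tfrac12\}\le\frac4{\gamma_0(B)}\le D:=\frac{20e^{-m/2}}\rho.
\end{equation}
Put $\theta=\sqrt{12m/n'}$ and $k=\lfloor c\theta^{-1/2}\rfloor$, where $c>0$ is a small constant. For large $n$ we have $k\ge n^{\eps/5}$, so $2D\le k^\gamma$ with $\gamma=5(C+1)/\eps$. We always apply Theorem~\ref{thm:NV} with this $\gamma$. Until the last step, the implied constants therefore do not depend on $c$.

\medskip
\textit{The two progressions.} Define, in this order,
\begin{align*}
X&=\Big\{x\in\supp\mu:\int\|xy\|^2\,d\nu(y)\le12m/n_1\Big\},\\
Y&=\big\{y\in\supp\nu:\E_{u\in2kX}\|uy\|^2\le4k^2\theta^2\big\},
\end{align*}
where $\E_{u\in S}$ is the uniform average over $S$. Every $u\in2kX$ satisfies $\int\|uy\|^2d\nu(y)\le48k^2m/n_1$. Markov's inequality thus gives $\mu(\R\setminus X)<n_1/n$ and $\nu(\R\setminus Y)<n_2/n$. Both sets are symmetric and contain $0$. By \eqref{eq:adm}, both have a nonzero element.

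Take $0\ne y_0\in Y$. As $4k^2\theta^2\le1/4$, at least half of the $u\in2kX$ have $\|uy_0\|^2\le1/2$. Hence $|2kX|\le2D$. Theorem~\ref{thm:NV} gives a proper symmetric GAP $P\supset X$ of rank $r_1=O(1)$ with $|P|=O(k^{-r_1}|kX|)$. In particular $|2kX|\le(2k)^{r_1}|P|=O(|kX|)$. For every $x\in kX$ and $y\in Y$, we deduce that
\[
\|xy\|\le\E_{u\in kX}\big(\|(x+u)y\|+\|uy\|\big)\le\frac{2|2kX|}{|kX|}\,\E_{u\in2kX}\|uy\|=O(k\theta).
\]
Consequently
\begin{equation}\label{eq:all}
\|xy\|=O(k^2\theta)=O(c^2)\qquad\text{for all }x\in kX,\ y\in kY.
\end{equation}
For small $c$, Lemma~\ref{lem:dilate} and \eqref{eq:level} now give
\begin{equation}\label{eq:XY}
|kX||kY|\le D.
\end{equation}
A second use of Theorem~\ref{thm:NV} gives a proper symmetric GAP $Q\supset Y$ of rank $r_2=O(1)$ with $|Q|=O(k^{-r_2}|kY|)$. This proves (i).

\medskip
\textit{The progression of products.} Let $g_i,N_i$ and $g'_j,N'_j$ be the generators and dimensions of $P$ and $Q$. Put
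\[
R_0=\Big\{\sum_{i,j}m_{ij}g_ig'_j:m_{ij}\in\Z,\ |m_{ij}|\le N_iN'_j\Big\},\qquad
Z=\{z\in\supp(\mu\cdot\nu):\|z\|\le\theta\}.
\]
Then $P\cdot Q\subset R_0$, and $(\mu\cdot\nu)(Z)\ge1-n'/n$ by \eqref{eq:level}.

Apply Lemma~\ref{lem:fill} to $kX\subset kP$ and $kY\subset kQ$, with a common $\alpha=\Omega(1)$. By \eqref{eq:all}, there is a positive integer $q=O(1)$ such that $\|q^2ab\,g_ig'_j\|=O(c^2)$ for all integers $|a|\le kN_i$ and $|b|\le kN'_j$. By division with remainder, every integer of absolute value at most $k^2N_iN'_j$ is a sum of two such products $ab$. So $\|q^2z\|=O(c^2)$ on $k^2R_0$. The same bound holds on $k^2Z$ by the triangle inequality. For small $c$, \eqref{eq:level} gives $|k^2(R_0\cup Z)|\le D$.

\medskip
\textit{Sizes.} Fix $c$, so that $k^2=\Theta(\sqrt{n'/m})$. Theorem~\ref{thm:NV} gives a proper symmetric GAP $R\supset R_0\cup Z$ of rank $r=O(1)$ with
\[
|R|=O(k^{-2r}D)=O\big(\rho^{-1}e^{-m/2}(m/n')^{r/2}\big)=O(\rho^{-1}(n')^{-r/2}).
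\]
This proves (ii). By Lemma~\ref{lem:dilate}, $|P||Q|\le|5R|\le5^r|R|$. Finally, \eqref{eq:XY} gives $|P||Q|=O(k^{-r_1-r_2}D)=O(\rho^{-1}(n')^{-(r_1+r_2)/4})$.\qed

\section{Small probabilities: proof of Theorem \ref{thm:main}}

The constants in Theorem~\ref{thm:NV} grow too fast with the rank for this range. We use the following substitute. Throughout this section $T=10(\log n+2)\ge26$.

\begin{proposition}\label{prop:one}
Let $M$ be supported on at most $n^4$ points, and put $p=p_0(M)$. Suppose that $L_0\ge\log(3/p)$ and $8T^8L_0\le k\le n$. There is a $2$-proper convex progression $P$ of rank $r\le L_0/3$ with
\[
M(\R\setminus P)<k,\qquad\Vol^*(P)\le5p^{-1}(8T^8r/k)^{r/2}.
\]
\end{proposition}

\begin{proof}(of Theorem \ref{thm:main})
Let $k_1,k_2\ge1$ satisfy $k_1k_2=n'/480$, and put $s=k_1n/n_1$, $t=k_2n/n_2$. Then $st=n/480$. By \eqref{eq:adm} and Theorem~\ref{thm:product},
\[
\rho\le7\,p_0(s\mu)\,p_0(t\nu).
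\]
In particular both factors are at least $\rho/7$, so $L_0=3L$ is allowed for each.

For (i), take $k_1=k_2$, apply Proposition~\ref{prop:one} to $(s\mu,k_1)$ and $(t\nu,k_2)$, and multiply the two bounds. For (ii), take $k_2=1$ and apply it to $(s\mu,k_1)$, then exchange the two vectors. The hypothesis on $k$ and the stated bounds follow from $T^8=o(\ell)$. In each case $\mu(\R\setminus P)<n_1/n$ and $\nu(\R\setminus Q)<n_2/n$. This gives the covering property, and $r_1,r_2\ge1$ by \eqref{eq:adm}. For (iii), use Lemma~\ref{lem:roos} and take $M=n\kappa/12$, $k=n'/12$.
\end{proof}

\subsection{Rational subspaces}
For a lattice $\Gamma$, write $\vartheta_s(\Gamma)=\sum_{z\in\Gamma}e^{-\pi|z|^2/s^2}$, and let $\Gamma^*$ be the dual lattice in the span of $\Gamma$. We use the reverse Minkowski theorem.

\begin{theorem}[Regev and Stephens-Davidowitz \cite{RS}]\label{thm:RM}
If $\Gamma$ has rank at most $n$ and all its sublattices have determinant at least $1$, then $\vartheta_{1/T}(\Gamma)\le3/2$.
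\end{theorem}

For a rational subspace $E\subset\R^d$, let $H(E)=\det(E\cap\Z^d)$, with $H(0)=1$. Its square is a positive integer. We recall the inequality \cite[Chapter I]{Sch}
\begin{equation}\label{eq:submod}
H(E_1+E_2)H(E_1\cap E_2)\le H(E_1)H(E_2).
\end{equation}
Put
\[
\Phi(E)=T^{2\dim E}H(E),\qquad\Psi(E)=2^{-\dim E}\Phi(E).
\]
Call $E$ \emph{optimal} for $\x\in\R^d$ if it minimizes $\Phi$ among the rational subspaces containing $\x$. The splitting in the next proof follows the use of the canonical filtration in \cite{RS}.

\begin{lemma}\label{lem:height}
If $d\le n$ and $E$ is optimal for $\x\in\R^d$, then
\[
p_0\Big(T^6\sum_{i=1}^d\delta_{x_i}\Big)\le\frac9{4\,T^{\dim E}H(E)}.
\]
\end{lemma}

\begin{proof}
Let $E_0$ be the smallest rational subspace containing $\x$, and put $r_0=\dim E_0$, $r=\dim E$. An integer vector is orthogonal to $\x$ exactly when it is orthogonal to $E_0$. The left side is therefore the average of $\exp(-T^6\sum_i(1-\cos2\pi\theta_i))$ over the torus $E_0/(E_0\cap\Z^d)$. Since $1-\cos2\pi u\ge\pi\operatorname{dist}(u,\Z)^2$, the integrand is at most $\sum_{y\in\Z^d}e^{-\pi T^6|\theta-y|^2}$. Unfolding bounds the average by
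\begin{equation}\label{eq:unfold}
T^{-3r_0}H(E_0)^{-1}\vartheta_{T^{-3}}(\Gamma),
\end{equation}
where $\Gamma$ is the orthogonal projection of $\Z^d$ to $E_0^\perp$.

The primitive sublattices of $\Gamma$ are the projections $\Gamma_F$ of $F\cap\Z^d$, for rational $F\supset E_0$, and $\det\Gamma_F=H(F)/H(E_0)$. Let $\Gamma/\Gamma_E$ be the projection of $\Gamma$ orthogonally to $\Gamma_E$. Its primitive sublattices of rank $j$ have determinants $H(F)/H(E)$, with $F\supset E$ of dimension $r+j$. By optimality these are at least $T^{-2j}$. Likewise, the primitive sublattices of $\Gamma_E^*$ of rank $j$ have determinants $H(F)/H(E)\ge T^{2j}$, with $E_0\subset F\subset E$ of dimension $r-j$. After rescaling, Theorem~\ref{thm:RM} gives
\[
\vartheta_{T^{-3}}(\Gamma/\Gamma_E)\le3/2,\qquad\vartheta_T(\Gamma_E^*)\le3/2.
\]
By Poisson summation, a translate of a lattice has no more Gaussian mass than the lattice. Using this, and then Poisson summation again,
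\[
\vartheta_{T^{-3}}(\Gamma)\le\frac32\vartheta_{1/T}(\Gamma_E)=\frac32\,\frac{T^{r_0-r}\vartheta_T(\Gamma_E^*)}{\det\Gamma_E}\le\frac94\,T^{r_0-r}\frac{H(E_0)}{H(E)}.
\]
Substitute this into \eqref{eq:unfold}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $E$ be optimal for $\x\in\R^d$, and let $x\in\R$, $0<\eps\le1$. Suppose that every optimal $E'$ for $(\x,x)$ has $\Psi(E')\le\sqrt{1+\eps^2}\,\Psi(E)$. Then $x=\langle u,\x\rangle$ for some $u\in(E\cap\Z^d)^*$ with $|u|\le\eps$.
\end{lemma}

\begin{proof}
Let $E_1=E\oplus\R$ and let $E_2$ be optimal for $(\x,x)$. Then $E_1+E_2=G\oplus\R$ with $\x\in G$, so $\Phi(E_1+E_2)\ge\Phi(E_1)$. By \eqref{eq:submod}, $E'=E_1\cap E_2$ is optimal for $(\x,x)$.

Let $F\subset E$ be the projection of $E'$ to $\R^d$. It contains $\x$, so $\Psi(F)\ge2^{\dim E-\dim F}\Psi(E)$. If $E'=F\oplus\R$, then $\Psi(E')=T^2\Psi(F)/2$, contrary to the hypothesis. So $E'=\{(y,\langle u,y\rangle):y\in F\}$ for some rational $u\in F$. Let $J$ be the index of $\{y\in F\cap\Z^d:\langle u,y\rangle\in\Z\}$ in $F\cap\Z^d$. Then
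\[
\Psi(E')=J\sqrt{1+|u|^2}\,\Psi(F).
\]
As $\sqrt{1+\eps^2}<2$, we must have $F=E$, $J=1$ and $|u|\le\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}
Take $h$ from Lemma~\ref{lem:jensen}, with $\delta=0$. Let $X$ consist of $0$ and the points $x\in\supp M$ with $h(x)\le k^{-1}\int h\,dM$. Then $M(\R\setminus X)<k$. If $X=\{0\}$, take $P=\{0\}$, so assume otherwise.

By Lemma~\ref{lem:jensen}, every measure $M'$ on $X$ of mass at most $k$ has $p_0(M')\ge p$. Hence, whenever $E$ is optimal for a tuple $\x\in X^d$ with $d\le k/T^6$, Lemma~\ref{lem:height} gives
\begin{equation}\label{eq:budget}
T^{\dim E}H(E)\le\frac9{4p}\le e^{L_0},\qquad\dim E\le L_0/3,\qquad\Psi(E)\le e^{2L_0}.
\end{equation}

\medskip
\textit{A greedy round.} We extend a tuple $\x$, together with an optimal $E$, in at most $T$ rounds. Each round has at most $d_0=k/T^7\ge8TL_0$ steps, so the length never exceeds $k/T^6$.

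Call $B\in[1,TL_0]$ a \emph{budget} for $(\x,E)$ if $\Psi(E')\le e^B\Psi(E)$ whenever $E'$ is optimal for an extension of $\x$ by elements of $X$, of total length at most $k/T^6$. Given a budget, put $\eps^2=8B/d_0\le1$. As long as there are $x\in X$ and an optimal $E'$ for $(\x,x)$ with $\Psi(E')>\sqrt{1+\eps^2}\,\Psi(E)$, append $x$ and replace $E$ by $E'$. Each step raises $\log\Psi$ by more than $\eps^2/4=2B/d_0$, so the round ends in fewer than $\lfloor d_0\rfloor$ steps. At its end, write $\Lambda=E\cap\Z^d$ and $r=\dim E$. Lemma~\ref{lem:step} gives, for every $x\in X$, a vector
\begin{equation}\label{eq:lift}
u_x\in\Lambda^*,\qquad|u_x|\le\eps,\qquad\langle u_x,\x\rangle=x.
\end{equation}
In particular $r\ge1$.

\medskip
\textit{Iteration.} Start from the empty tuple, for which $2L_0$ is a budget. After a round ending in dimension $r$, the number $Tr$ is a budget. Indeed, an extension by $x'_1,\dots,x'_j$, where $j\le n$, lies in the graph
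\[
G=\{(y,\langle u_{x'_1},y\rangle,\dots,\langle u_{x'_j},y\rangle):y\in E\}.
\]
By \eqref{eq:lift}, $H(G)\le(1+n)^{r/2}H(E)$. So any optimal $E'$ for the extension has
\[
\Psi(E')\le\Phi(G)\le2^r(1+n)^{r/2}\Psi(E)\le e^{Tr}\Psi(E).
\]
Run further rounds with these budgets, and stop when a round ends in at least half the dimension of the preceding one. This takes at most $\log_2n+2\le T$ rounds. The last budget is at most $2Tr$, where $r$ is the final dimension. Thus \eqref{eq:lift} holds with
\begin{equation}\label{eq:eps}
\eps^2\le\min\{1,\,16T^8r/k\}.
\end{equation}

\medskip
\textit{Properness.} Define $\phi(u)=\langle u,\x\rangle$ on $\Lambda^*$. If $u$ is a primitive vector with $\phi(u)=0$, then $E\cap u^\perp$ contains $\x$ and $H(E\cap u^\perp)=|u|H(E)$. Optimality gives $|u|\ge T^2$. So every nonzero vector of $\ker\phi$ has length at least $T^2$.

The projection to $E$ of the $i$-th standard basis vector lies in $\Lambda^*$, has length at most $1$, and is mapped to $x_i$ by $\phi$. It must therefore equal $u_{x_i}$. Hence the $u_x$ span $E$, and $K=\operatorname{conv}\{\pm u_x:x\in X\}$ is a symmetric convex body in $E$. The convex progression $P=\phi(K\cap\Lambda^*)$ contains $X$. It is $2$-proper, since $2K$ has diameter at most $4<T^2$.

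\medskip
\textit{Volume.} Let $K^\circ=\{y\in E:|\langle y,u_x\rangle|\le1\text{ for all }x\in X\}$. A centered Gaussian vector in $E$, with variance $1/(2\eps^2T)$ in each direction, lies outside $K^\circ$ with probability at most $2|X|e^{-T}\le1/2$. Its density is at most $(\eps^2T/\pi)^{r/2}$, so $K^\circ$ has volume at least $\frac12(\pi/\eps^2T)^{r/2}$. By Minkowski's second theorem, there are linearly independent $y_1,\dots,y_r\in\Lambda$ such that the positive integers $N_j=\max_x|\langle y_j,u_x\rangle|$ satisfy
\[
\prod_jN_j\le2^{r+1}(\eps^2T/\pi)^{r/2}H(E).
\]
Write $\x=\sum_jg_jy_j$. Then $\phi(u)=\sum_j\langle u,y_j\rangle g_j$, so $P$ lies in the GAP with generators $g_j$ and dimensions $N_j$. By \eqref{eq:budget}, \eqref{eq:eps} and $T\ge26$,
\[
\Vol^*(P)\le3^r\prod_jN_j\le\frac9{2p}\Big(\frac{36\eps^2}{\pi T}\Big)^{r/2}\le\frac5p\Big(\frac{8T^8r}k\Big)^{r/2}.
\]
This completes the proof.\qed

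\section{The threshold: proof of Theorem \ref{thm:sharp}}

Both vectors will have a large common denominator $D$. The sum $S_\pi$ has denominator dividing $D^2$, but this drops to $D$ on an event of probability $D^{-o(1)}$.

\medskip
\textit{The construction.} Let $b=\lfloor\sqrt{n'}\rfloor$. Choose $b$ distinct primes in $(b^2/2,b^2]$, and let $D$ be their product. Then $\log D=(2+o(1))b\log b$. To each chosen prime $p$ attach a block of $6b$ numbers, listed with any repetitions:
\[
\frac ap,\qquad\frac{ab}p,\qquad1+\frac ap\qquad(a\in[2b]).
\]
The blocks form a list of $6b^2$ numbers in $(0,4]$. For $i=1,2$ put $h_i=\lceil n_i/(6\delta b^2)\rceil$. Since $n_i\ge n'\ge b^2$,
\[
n_i/\delta\le6b^2h_i\le2n_i/\delta\le n/2.
\]
Let $\w$ consist of $h_1$ copies of the list followed by zeros, and define $\bv$ likewise with $h_2$. The pair $(n_1,n_2)$ is admissible.

\medskip
\textit{Concentration.} Consider the event that $\pi$ never pairs an entry of $\w$ with an entry of $\bv$ attached to the same prime. Expose $\pi(i)$ successively for the at most $2n_1/\delta$ indices with $w_i\ne0$. At each step at least $n/2$ values remain, and at most $2n_2/(\delta b)$ of them are forbidden. As $4n_2/(\delta bn)\le1/b$, the event has probability at least
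\[
\Big(1-\frac{4n_2}{\delta bn}\Big)^{2n_1/\delta}\ge\exp\Big(-\frac{16n'}{\delta^2b}\Big)=e^{-O_\delta(b)}.
\]
On this event $S_\pi\in D^{-1}\Z\cap[0,16n]$. Since $\log n=O(b)$, we obtain
\begin{equation}\label{eq:rhoD}
\rho^{-1}\le e^{O_\delta(b)}(16nD+1)=D^{1+o(1)}.
\end{equation}
In particular $L\le2\sqrt{n'}\log n'$.

\medskip
\textit{Covering progressions are large.} Suppose that $P=\phi(K\cap\Z^r)$ is $2$-proper and that a translate $A$ of $P$ contains all but at most $n_1$ entries of $\w$. The argument for $\bv$ is identical. At most $n_1/h_1\le6\delta b^2$ members of the list lie outside $A$. Call $p$ \emph{good} if fewer than $b/3$ members of its block lie outside $A$. All but at most $18\delta b$ primes are good.

For $z\in A-A$, let $\sigma(z)$ be the unique point of $2K\cap\Z^r$ with $\phi(\sigma(z))=z$. By uniqueness,
\begin{equation}\label{eq:add}
\sigma(z+z')=\sigma(z)+\sigma(z')\quad\text{if }x,\ x+z,\ x+z+z'\in A\text{ for some }x.
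\end{equation}
Let $p$ be good and $0\le j<b$. For some $a\in[b]$, the three numbers $a/p$, $(a+j)/p$, $(a+j+1)/p$ lie in $A$, because each missing member of the block rules out at most three values of $a$. By \eqref{eq:add} and induction, $\sigma(j/p)=j\sigma(1/p)$ for $0\le j\le b$. In the same way $\sigma(jb/p)=j\sigma(b/p)$ for $0\le j\le b$.

Write $p=\alpha b+\beta$ with $0\le\alpha\le b$ and $0\le\beta<b$. For some $a\in[b]$, the numbers $a/p$, $(a+\beta)/p$, $1+a/p$ lie in $A$. Therefore
\[
\sigma(1)=\sigma(\beta/p)+\sigma(\alpha b/p)=p\,\sigma(1/p).
\]
It follows that $\sigma(1)\in D'\Z^r$, where $D'$ is the product of the good primes. The lattice points $j\sigma(1)/D'$ with $|j|\le D'/2$ lie in $K$, and their images $j/D'$ are distinct. By \eqref{eq:rhoD}, for large $n$,
\[
|P|\ge D'\ge Db^{-36\delta b}\ge D^{1-19\delta}\ge e^{\sqrt{n'}}\rho^{-1+20\delta}.
\]
This proves the theorem.\qed

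\section{Further comments}

The following questions remain open.
\begin{itemize}
\item Theorems~\ref{thm:main} and~\ref{thm:sharp} locate the threshold for $\log(1/\rho)$ only up to a power of $\log n$. We have not tried to optimize this power.
\item The convex progressions in Theorem~\ref{thm:main} are $2$-proper, but the GAPs containing them need not be proper. Can they be made proper at the same cost?
\item The proof of Theorem~\ref{thm:sharp} uses $2$-properness. We do not know the threshold for the product bound if arbitrary GAPs are allowed.
\end{itemize}

\end{document}
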